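# Sharp convergence rates for Cheeger constants on data clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $\varepsilon$-graph on $n$ uniform samples from a smooth closed manifold of dimension $m$. Up to logarithmic factors, its rescaled Cheeger constant lies within $\varepsilon^2+(n\varepsilon^m)^{-1}$ of its continuum limit if $m\ge3$, and within $\varepsilon^2+(n\varepsilon^2)^{-2/3}$ if $m=2$. No regularity or stability of the continuum minimizers is assumed. The resulting rates, $n^{-2/(m+2)}$ and $n^{-2/5}$, improve the rate $n^{-1/(4m+2)}$ of García Trillos, Murray and Thorpe. The bounds are attained on the round sphere, for all small $\varepsilon$ with large mean degree if $m\ge3$, and for those with $\varepsilon\le cn^{-1/5}$ if $m=2$. Under the stability hypotheses of the same authors, Cheeger cuts converge at the square root of these rates.

***Keywords and phrases.*** Cheeger cuts, random geometric graphs, rates of convergence, calibrations, isoperimetric stability

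***Mathematics Subject Classification.*** 49Q05, 49J55, 60D05, 62G20

## 1. Introduction

This paper determines how accurately the Cheeger problem on a random proximity graph approximates the Cheeger problem on the manifold from which the vertices were drawn. A Cheeger cut splits a graph in two so as to minimize the number of crossing edges divided by the size of the smaller part. It is a standard model for two-way clustering.

Arias-Castro, Pelletier and Pudlo [2] proved consistency when the minimization is restricted to regular sets. The unrestricted problem was treated by $\Gamma$-convergence in [12, 14], and Müller and Penrose [19] reached the connectivity scale. Zhang [21] recently studied the limit through an intermediate graphon. Error bounds for the cut of one fixed set appear in [13].

The first rates for the unrestricted problem are due to García Trillos, Murray and Thorpe [11], and we know of no later improvement. Let $k=n\varepsilon^m$, which is proportional to the mean degree. Ignoring logarithms, their results compare with ours as follows.

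| | [11] | Here, $m\ge3$ | Here, $m=2$ |
|---|---|---|---|
| Error in the constant | at best $\varepsilon^{1/3}+k^{-1/(m+2)}$ | $\varepsilon^2+k^{-1}$ | $\varepsilon^2+k^{-2/3}$ |
| Rate for the constant | $n^{-1/(4m+2)}$ | $n^{-2/(m+2)}$ | $n^{-2/5}$ |
| $L^1$ rate for cuts | $n^{-\frac{m-1}{16m(2m+1)}}$ | $n^{-1/(m+2)}$ | $n^{-1/5}$ |

Degrees fluctuate by a relative amount $k^{-1/2}$, so our bounds require cancellation of the first-order noise along an interface that depends on the data. Using explicit flows on the graph, we bound the cut from below by a perimeter, plus a centered random surface energy, plus a nonnegative excess. The excess measures how far the cut is from being flat at scale $\varepsilon$. The random surface energy is a divergence, up to terms that are absorbed by the excess or by the isoperimetric deficit.

### 1.1. Outline

Section 2 states the results. Section 3 develops the local expansion of the cut and the estimates for random surface energies. Section 4 proves the theorems. The Appendix proves a geometric lemma needed when $m\le4$.

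## 2. Problem Setup and Main Results

Let $\mathcal M\subset\mathbb R^d$ be a smooth, connected, orientable, compact submanifold without boundary, of dimension $m\ge2$. Its volume measure $\nu$ has total mass one. Constants $c,C>0$ depend only on $\mathcal M$.

### 2.1. Discrete Set-Up

Let $\mathcal M_n=\{x_1,\dots,x_n\}$ be independent samples from $\nu$, with empirical measure $\nu_n$. Two points are adjacent if $|x-y|\le\varepsilon$. Put
$$\mathrm{GTV}(u)=\frac1{\varepsilon^{m+1}}\iint_{|x-y|\le\varepsilon}|u(x)-u(y)|\,d\nu_n\,d\nu_n,\qquad \mathcal C_{n,\varepsilon}=\min_{\emptyset\ne A\subsetneq\mathcal M_n}\frac{\mathrm{GTV}(\mathbf 1_A)}{\mathrm{Bal}_n(A)},$$
where $\mathrm{Bal}_n(A)=\min\{\nu_n(A),1-\nu_n(A)\}$.

### 2.2. Continuum Framework

We write $\mathcal P(E)$ for the perimeter of $E$, $\partial E$ for its reduced boundary and $\mathbf n$ for its inner unit normal. With $\mathrm{Bal}(E)=\min\{\nu(E),1-\nu(E)\}$, let
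$$\mathcal C_{\mathcal M}=\min_E\frac{\mathcal P(E)}{\mathrm{Bal}(E)},\qquad F(E)=\mathcal P(E)-\mathcal C_{\mathcal M}\mathrm{Bal}(E)\ge0,\qquad \sigma=\int_{B(0,1)\subset\mathbb R^m}|z_1|\,dz.$$
Minimizers of the quotient are called Cheeger sets. Define $\widetilde{\mathrm{TV}}_\varepsilon$ like $\mathrm{GTV}$, with $\nu$ in place of $\nu_n$. By [11, Proposition 3.1 and (4.1)], for small $\varepsilon$ and all $E$,
$$\widetilde{\mathrm{TV}}_\varepsilon(\mathbf 1_E)\le(1+C\varepsilon^2)\,\sigma\mathcal P(E).\tag{2.1}$$

### 2.3. Main Results

Set
$$k=n\varepsilon^m,\qquad \kappa=\begin{cases}\varepsilon^2+k^{-1},&m\ge3,\\ \varepsilon^2+k^{-2/3},&m=2.\end{cases}$$

#### 2.3.1. Convergence Rates for Cheeger Constants

**Theorem 2.1** (Cheeger constants). *There is $C$ such that, if $n\ge C$ and $(\log n)^C\kappa\le1$, then with probability at least $1-e^{-(\log n)^2}$,*
$$|\mathcal C_{n,\varepsilon}-\sigma\mathcal C_{\mathcal M}|\le(\log n)^C\kappa.$$

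**Theorem 2.2** (Optimality). *Let $\mathcal M\subset\mathbb R^{m+1}$ be the round sphere of unit volume. There is $c>0$ with the following property. Suppose that $\kappa\le c$ and, if $m=2$, that $\varepsilon\le cn^{-1/5}$. Then*
$$\mathbb E\,\mathcal C_{n,\varepsilon}\le\sigma\mathcal C_{\mathcal M}-c\kappa.$$

**Remark 2.3.** The rates in the table come from $\varepsilon\asymp n^{-1/(m+2)}$ for $m\ge3$ and $\varepsilon\asymp n^{-1/5}$ for $m=2$. We do not track the power of $\log n$. Thus Theorem 2.1 does not cover the ranges in which $k$ or $1/\varepsilon$ is below a fixed power of $\log n$; for these see [11, 19]. We do not prove optimality when $m=2$ and $\varepsilon\gg n^{-1/5}$.

#### 2.3.2. Convergence Rates for Cheeger Cuts

Let $\mathbb I(v)=\min\{\mathcal P(E):\nu(E)=v\}$, and let $\Theta$ be the set of volumes of Cheeger sets.

**Assumption 2.4.** For each $\vartheta\in\Theta$ there is $c>0$ such that:

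1. $\mathbb I(v)/\min\{v,1-v\}\ge\mathcal C_{\mathcal M}+c(v-\vartheta)^2$ for $v$ near $\vartheta$.
2. If $\nu(E)=\vartheta$, then $F(E)\ge c\inf_{E^*}\nu(E\triangle E^*)^2$, the infimum being over Cheeger sets.

This follows from [11, Assumption 2.14], by [11, Proposition 2.13].

**Theorem 2.5** (Cheeger cuts). *On the event of Theorem 2.1, the following holds for every discrete minimizer $A_n^*$ and every measurable $T:\mathcal M\to\mathcal M_n$ with $|T(p)-p|\le\varepsilon$.*

1. *There is $\hat A\subset\mathcal M$ with $\nu(\hat A)=\nu_n(A_n^*)$ such that*
$$F(\hat A)\le(\log n)^C\kappa,\qquad\|\mathbf 1_{A_n^*}\circ T-\mathbf 1_{\hat A}\|_{L^1}\le(\log n)^C\sqrt\kappa.$$
2. *Under Assumption 2.4 there is a Cheeger set $E^*$ with*
$$\|\mathbf 1_{A_n^*}\circ T-\mathbf 1_{E^*}\|_{L^1}\le(\log n)^C\sqrt\kappa.$$

One may take for $T$ the nearest-point map or the transport map of [11]. The exponent $1/2$, in place of $(m-1)/(4m)$, was anticipated in [11, Remark 4.8]. We do not claim that this rate for cuts is optimal.

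### 2.4. Discussion of Literature for the Methods

Smoothing the discrete cut and passing to level sets is the strategy of [11]. Sign-valued calibrations of nonlocal perimeters are due to Cabré [5] and Pagliari [20]. Composing a Gaussian average with $\Phi^{-1}$ is familiar from Gaussian isoperimetry [4]. Volume-fixing variations go back to Almgren; see [17].

The penalization in the Appendix is a form of the selection principle [7, 1, 6], and the excess used there is the relative energy of [9]. Section 3.5 borrows the idea of correctors from stochastic homogenization. The construction for $m=2$ in Section 4.4 is an Imry–Ma type argument [16]. See [8] for minimal surfaces in random environments, and [10] for sharp rates in the related problem of Laplacian eigenpairs.

## 3. Quantitative Estimates for Cuts and Surface Energies

### 3.1. Conventions and Concentration

Put
$$\ell=\log n,\qquad\lambda=k^{-1/2},\qquad\delta=\varepsilon+\lambda,\qquad h=1/\ell,\qquad a=\ell\varepsilon(1-\ell^5\varepsilon^2).$$
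We write $A\lesssim B$ for $A\le\ell^CB$, and $\tilde O(B)$ for a quantity of modulus $\lesssim B$. These exponents do not depend on the constant in the hypothesis of Theorem 2.1. We may therefore assume that $\delta$ is below any fixed negative power of $\ell$. *Negligible* means $O(n^{-10})$, and $\langle Y\rangle=1+|Y|$. By Young's inequality,
$$n^{-1}\le\delta^2\le2\kappa,\qquad(n\varepsilon)^{-1/2}=\lambda\varepsilon^{(m-1)/2}\le\kappa.\tag{3.1}$$

Fix $A>0$ and a bounded function $g$ of one or two variables. Outside an event of probability $e^{-\ell^A}$,
$$\Big|\int g\,d(\nu_n-\nu)\Big|\lesssim n^{-1/2}\|g\|_2+n^{-1}\|g\|_\infty,\tag{3.2}$$
$$\Big|\iint g\,d(\nu_n-\nu)^{\otimes2}\Big|\lesssim\frac{\|g\|_2}n+\frac{\|g\|_{\infty,2}}{n^{3/2}}+\frac{\|g\|_\infty}{n^2}+\frac1n\int|g(x,x)|\,d\nu_n.\tag{3.3}$$
Here $\|g\|_{\infty,2}$ is the supremum of the $L^2$ norms of the sections of $g$. The first bound is Bernstein's inequality. The second is the Giné–Latała–Zinn inequality [15, Section 3], as quoted in the proof of [11, Proposition 4.1], applied to the canonical projection of $g$; the diagonal terms are treated by (3.2). Since $A$ is arbitrary, union bounds over $e^{\ell^C}$ functions are allowed.

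Consider a family $(g_\alpha)$ with $|g_\alpha|\le b$, indexed by a subset of $[-n,n]^C$. Call it *tame* if, for some constant $C'$, each oscillation
$$o_\alpha=\sup_{|\alpha'-\alpha|\le n^{-C'}}|g_{\alpha'}-g_\alpha|$$
has integral at most $bn^{-3}$.

**Lemma 3.1.** *Outside an event of probability $e^{-\ell^A}$, the following hold for all members of a tame family.*

1. *In one variable, (3.2) holds with $b$ in place of $\|g\|_\infty$.*
2. *In two variables, suppose $b\lesssim1$ and that $g_\alpha,o_\alpha$ are supported in $U_\alpha\times U_\alpha$ with $\nu(U_\alpha)\lesssim\varepsilon^m$. Then the left side of (3.3) is $\lesssim\varepsilon^m/n$.*

*Proof.* Apply (3.2) and (3.3) to $g_\alpha$, $o_\alpha$ and the marginals of $o_\alpha$, for $\alpha$ in an $n^{-C'}$-net. Moving off the net costs at most $\int o_\alpha\,d(\nu_n+\nu)$ or $\iint o_\alpha\,d(\nu_n+\nu)^{\otimes2}$. Writing $\nu_n+\nu=(\nu_n-\nu)+2\nu$ shows that these are $\tilde O(b/n)$ and $\tilde O(\varepsilon^m/n)$ respectively. ∎

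Every family used below is built from indicators of balls, half-spaces and cylinders, and from functions with Lipschitz constants polynomial in $n$ outside a polynomially small neighborhood of the diagonal. Such families are tame. Until Section 4.4 we work on the event, of probability at least $1-e^{-\ell^2}$, on which all our applications of these bounds hold. None of the families depends on the cut.

### 3.2. Flows on the Graph

Let $\pi_p$ be the orthogonal projection onto $T_p\mathcal M$, and let $z_y(p)=\pi_p(y-p)$. Fix $r_0$ such that on $\{|y-p|\le r_0\}$ the map $y\mapsto z_y(p)$ is a uniformly regular chart with $|z_y(p)|\ge|y-p|/2$. The normal component of $y-p$ is $O(|z_y|^2)$. Hence, differentiating in $p$,
$$\nabla\tfrac12|y-p|^2=-z_y,\qquad\nabla z_y=-\mathrm{Id}+O(|z_y|^2).\tag{3.4}$$

Let $U_p$ be the part of this chart where $|z_y(p)|\le2\ell a$. We identify $y\in U_p$ with $Y=z_y(p)/a\in B(0,2\ell)$. Let $\mu$ and $\bar\mu$ be the images of $a^{-m}\nu_n|_{U_p}$ and $a^{-m}\nu|_{U_p}$, and put $\zeta=\mu-\bar\mu$. Then $\bar\mu$ has Lebesgue density $1+\tilde O(\varepsilon^2)$. For tame families bounded by $\tilde O(1)$, Lemma 3.1 gives, uniformly in $p$,
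$$\int g\,d\zeta=\tilde O(\lambda),\qquad\iint g\,d\zeta\,d\zeta=\tilde O(\lambda^2).\tag{3.5}$$
If $|X-Y|\le h$, the corresponding points are adjacent, because $|x-y|\le ah(1+C\ell^2a^2)\le\varepsilon$.

Let $\varphi$ and $\gamma$ be the standard Gaussian densities on $\mathbb R$ and $\mathbb R^m$, and let $\Phi$ be the distribution function of $\varphi$. For $s,|Z|\in(0,2h]$ define
$$q_s(t)=-s\sum_{j\ge0}\varphi'\big(t+(j+\tfrac12)s\big),\qquad w_Z(X)=\gamma(X)\frac{q_{|Z|}(|t|)}{\varphi(t)}\quad\text{with }t=\frac{X\cdot Z}{|Z|}.$$
For a unit vector $e$, define a symmetric capacity and an antisymmetric flow by
$$\omega(X,Y)=h^{-m-1}\mathbf 1_{0<|X-Y|\le h}\,w_{X-Y}\Big(\frac{X+Y}2\Big),\qquad\phi_e(X,Y)=\operatorname{sign}(e\cdot(X-Y))\,\omega(X,Y).$$
For $u:\mathcal M_n\to\{0,1\}$, the local cut and the local excess are
$$G(p)=\iint|u(X)-u(Y)|\,\omega\,d\mu\,d\mu,\qquad D(p,e)=G(p)-\iint(u(X)-u(Y))\,\phi_e\,d\mu\,d\mu\ge0.$$

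**Lemma 3.2.**

1. *If $|X|\le3\ell$ and $0<|X-Y|\le h$, then $\gamma(X)\lesssim\omega(X,Y)\lesssim\gamma(X)$.*
2. *Up to a negligible error, $2\int\phi_e(X,Y)\,dY=\sigma(e\cdot X)\gamma(X)$.*
3. *$a^{-1}\int G\,d\nu\le(1+\tilde O(\varepsilon^2))\,\mathrm{GTV}(u)$.*

*Proof.* For $0\le t\le4\ell$, the bound $\varphi(t+r)\le\varphi(t)e^{-r^2/2}$, valid for $r\ge0$, gives
$$q_s+|\partial_tq_s|+|s\partial_sq_s|\lesssim\varphi(t).$$
Keeping only the terms with $(j+\frac12)s\in[h,5h]$ gives $q_s(t)\ge ch^2\varphi(t)$. This proves (1). It also shows that, on $|X|\le4\ell$, $\log w_Z(X)$ is an $\tilde O(1)$-Lipschitz function of $(|X|^2,t,\log|Z|)$.

By telescoping, $q_s(t-s/2)-q_s(t+s/2)=st\varphi(t)$. Moreover,
$$q_s(t)-q_s(-t)=-s\sum_{j\in\mathbb Z}\varphi'\big(t+(j+\tfrac12)s\big),\qquad\int_{\mathbb R}q_s(|t|)\,dt=s\sum_{j\in\mathbb Z}\varphi\big((j+\tfrac12)s\big).$$
By Poisson summation these equal $0$ and $1$ up to $O(e^{-\ell^2})$. Thus, up to negligible errors,
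$$\int w_Z=1,\qquad w_Z(X-Z/2)-w_Z(X+Z/2)=(Z\cdot X)\gamma(X).$$
Multiply the last identity by $h^{-m-1}\operatorname{sign}(e\cdot Z)$ and integrate over $|Z|\le h$. Since $w_{-Z}=w_Z$, this gives (2).

For (3), fix an edge $(x,y)$ and consider those $p$ for which $x,y\in U_p$. The vectors $(\frac{x+y}2-p)/a$ and $(x-y)/|x-y|$ have normal components $\tilde O(\varepsilon)$ at both $p$ and $x$. Replacing $\pi_p$ by $\pi_x$ therefore changes the three arguments of $\log w$ by $\tilde O(\varepsilon^2)$. The change of variables $p\mapsto\pi_x(\frac{x+y}2-p)/a$ now yields
$$\int\omega\,d\nu(p)\le(1+\tilde O(\varepsilon^2))\,a^mh^{-m-1}.$$
Sum over the edges and use $ah=\varepsilon(1+\tilde O(\varepsilon^2))$. ∎

Call a pair $(X,Y)$ of sample points an *inversion* if $e\cdot X>e\cdot Y$, $u(X)=0$ and $u(Y)=1$. The excess dominates the $\omega$-weight of the inversions. It also controls inversions between distant points.

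**Lemma 3.3.** *For all $p$, $e$ and $u$,*
$$\iint_{\rm inversions}\gamma(X)\gamma(Y)\,d\mu\,d\mu\lesssim D(p,e)+\lambda^2.$$

*Proof.* For cylinders and slabs $S$, Lemma 3.1 gives $|\zeta(S)|\lesssim\lambda\bar\mu(S)^{1/2}+\lambda^2$. So a slab of width $\theta$ has $\mu$-mass $\lesssim\theta+\lambda^2$. We may therefore discard pairs whose height gap $\theta=e\cdot(X-Y)$ is below $\ell^{C_1}\lambda^2$, where $C_1$ is a large constant. Pairs with a point outside $B(0,\ell)$ contribute negligibly.

Take a remaining inversion and let $N=\lceil10\ell^2\rceil$. For $0<j<N$, let $S_j$ be the cylinder with center $Y+\frac jN(X-Y)$, axis $e$, radius $h/10$ and half-height $\theta/(3N)$. For large $C_1$ we have $\theta\lesssim\mu(S_j)$. Choose sample points $Z_j\in S_j$ independently and uniformly, and set $Z_0=Y$, $Z_N=X$.

Each step has length at most $h$ and increases the height by an amount in $[\theta/(3N),\theta]$. So some step is an inversion. Since $|Z_j|\le\max\{|X|,|Y|\}+h$, every step satisfies $\gamma(X)\gamma(Y)\lesssim\omega(Z_{j+1},Z_j)$.

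Now fix an edge with height gap $s$. It can be used only if $s\ge\lambda^2$, and only by pairs lying in a slab of width $6Ns$ around it. That slab has mass $\lesssim s$. For an interior step, the pairs concerned have mass $\lesssim s^2$, and each chooses the edge with probability at most $\tilde O(s^{-2})$ times its $\mu\otimes\mu$-mass. For the first or last step one endpoint is fixed, and the corresponding factors are $s$ and $s^{-1}$. The total load on the edge is thus $\tilde O(1)$ times its mass. Summing over the edges that are inversions proves the lemma. ∎

### 3.3. Local Expansion of the Cut

Let $g_y(p)=(2\pi a^2)^{-m/2}e^{-|y-p|^2/(2a^2)}$. For nonconstant $u:\mathcal M_n\to\{0,1\}$ put
$$S_u(p)=\int u(y)g_y(p)\,d\nu_n(y),\qquad Q=S_1,\qquad f=S_u/Q.$$
The function $f$ is smooth, with values in $(0,1)$. By (3.4),
$$a^j\nabla^jS_u(p)=(-1)^j\int u\,\nabla^j\gamma\,d\mu+\tilde O(\varepsilon^2),\qquad j=0,1,2.\tag{3.6}$$
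The same formula holds for $u=1$, so (3.5) gives $a^j\nabla^j(Q-1)=\tilde O(\delta)$. Hence
$$a^j\nabla^jf=a^j\nabla^jS_u+\tilde O(\delta)=\tilde O(1).\tag{3.7}$$

Call a smooth function $K(Y,e)$ on $\mathbb R^m\times S^{m-1}$ an *admissible kernel* if:

- it is invariant under the simultaneous action of $O(m)$ and vanishes for $|Y|\ge2\ell$;
- $|K|+|\nabla K|\lesssim1$, and its derivatives of order at most three are bounded by $n^C$.

The associated random surface energy is
$$\mathcal N_K(E)=\int_{\partial E}\xi_K(p,\mathbf n),\qquad\xi_K(p,e)=\int K(Y,e)\,d\zeta(Y).$$
For any deterministic list of $n^C$ admissible kernels, (3.5) gives
$$|\xi_K|+|\nabla_e\xi_K|\lesssim\lambda.\tag{3.8}$$

Let $J=[1/n,1-1/n]$. At a point $p$, write $t=f(p)$, $b=\Phi^{-1}(t)$ and $e=\nabla f/|\nabla f|$, making any measurable choice of $e$ where $\nabla f=0$. Put $D=D(p,e)$ and $\beta=\delta+\sqrt D$.

**Proposition 3.4.** *There are deterministic admissible kernels $K_t$, $t\in J$, at most $n^C$ of them distinct, such that for all $u$ and all $p$ with $f(p)\in J$,*
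$$a|\nabla f|=\varphi(b)+\tilde O(\beta),\qquad a^2\nabla^2f=-b\varphi(b)\,e\otimes e+\tilde O(\beta),\tag{3.9}$$
$$G(p)=D+a|\nabla f|\big(\sigma+\xi_{K_t}(p,e)\big)+\tilde O(\delta\beta).\tag{3.10}$$

*Proof.* The half-space $H=\{e\cdot X>-b\}$ has Gaussian measure $t$. Let $m_+$ and $m_-$ be the $\gamma\mu$-masses of $\{u=1\}\setminus H$ and $\{u=0\}\cap H$. By (3.5)–(3.7), $m_+-m_-=\tilde O(\delta)$. A point of the second set and a point of the first always form an inversion, so $m_+m_-\lesssim D+\lambda^2$. Therefore
$$\int|u-\mathbf 1_H|\,\gamma\,d\mu=m_++m_-\lesssim\beta.\tag{3.11}$$
In (3.6) we may now replace $u\,d\mu$ by $\mathbf 1_H\,dX$ at cost $\tilde O(\beta)$. Together with (3.7), this gives (3.9).

By antisymmetry,
$$G-D=2\iint(u(X)-t)\,\phi_e(X,Y)\,d\mu(Y)\,d\mu(X).$$
Split $d\mu(Y)=d\bar\mu(Y)+d\zeta(Y)$. By Lemma 3.2(2), (3.6) and $Q\nabla f=\nabla S_u-t\nabla Q$, the first part equals
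$$\sigma Qa|\nabla f|+\tilde O(\varepsilon^2)=\sigma a|\nabla f|\Big(1+\int\gamma\,d\zeta\Big)+\tilde O(\varepsilon^2).$$

For the second part, (3.5) applied to $\phi_e(X,\cdot)/\gamma(X)$ gives $|\int\phi_e(X,Y)\,d\zeta(Y)|\lesssim\lambda\gamma(X)$. By (3.11), replacing $u$ by $\mathbf 1_H$ costs $\tilde O(\lambda\beta)$. By the second bound in (3.5), replacing $d\mu(X)$ by $dX$ then costs $\tilde O(\delta^2)$. The second part is thus $\varphi(b)\int K_t^0(Y,e)\,d\zeta(Y)+\tilde O(\delta\beta)$, where
$$K^0_t(Y,e)=\frac{2h^{-m-1}}{\varphi(b)}\int_{|Z|\le h}(\mathbf 1_H(Y+Z)-t)\operatorname{sign}(e\cdot Z)\,w_Z(Y+Z/2)\,dZ.$$

Since $\min\{t,1-t\}\le C\varphi(b)$, we have $|\mathbf 1_H-t|\gamma\le C\varphi(b)$ everywhere. Also $\gamma\le\varphi(b)$ on $\partial H$. The bounds on $w_Z$ then give $|K_t^0|+|\nabla_YK_t^0|\lesssim1$ on $B(0,2\ell)$. Hence $\int K_t^0\,d\zeta=\tilde O(\lambda)$, and by (3.9) the prefactor $\varphi(b)$ may be replaced by $a|\nabla f|$. This proves (3.10) with the kernel $\sigma\gamma+K_t^0$.

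This kernel is $O(m)$-invariant. As $\varphi(b)\ge c/n$, it is negligible for $\ell\le|Y|\le2\ell$ and $n^C$-Lipschitz in $t$. Cut it off radially between radii $\ell$ and $3\ell/2$, mollify radially at scale $1/n$, and round $t$ to a fine polynomial grid. The total change is $\tilde O(1/n)$, and the result is admissible. ∎

### 3.4. Adjusting Volumes

Let $\Psi_\tau$ be the flow of a smooth vector field $V$. For $|\tau|\le1$, the first variation formulas [17, Chapter 17] give
$$\begin{aligned}\nu(\Psi_\tau E)&=\nu(E)+\tau\int_E\operatorname{div}V+O(\tau^2),\\ \mathcal P(\Psi_\tau E)&=\mathcal P(E)+\tau\int_{\partial E}(\operatorname{div}V-\mathbf n\cdot\nabla_{\mathbf n}V)+O(\tau^2\mathcal P(E)),\\ \nu(E\triangle\Psi_\tau E)&=O(|\tau|\mathcal P(E)),\end{aligned}\tag{3.12}$$
with constants independent of $E$.

**Lemma 3.5.** *Given $c_0,C_0>0$, there are finitely many smooth vector fields such that every $E$ with $\mathrm{Bal}(E)\ge c_0$ and $\mathcal P(E)\le C_0$ satisfies $\int_E\operatorname{div}V\ge1$ for one of them.*

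*Proof.* As $\mathbf 1_E$ is nonconstant, some $V$ has $\int_E\operatorname{div}V>1$. This condition is open in $L^1$, and the class of sets is compact in $L^1$. ∎

### 3.5. Random Surface Energies

In this subsection $K$ ranges over the kernels of Proposition 3.4.

**Proposition 3.6.** *Let $m\ge5$. For every set $E$ with smooth boundary and second fundamental form $\mathrm{II}$,*
$$|\mathcal N_K(E)|\lesssim\varepsilon\lambda\int_{\partial E}(1+|\mathrm{II}|).$$

*Proof.* Write $Y=Y'+Y''$ with $Y'\perp e$ and $Y''\parallel e$, and set
$$V(Y,e)=Y'\int_0^1K(rY'+Y'',e)\,r^{m-2}\,dr.$$
Then $V\perp e$ and $\operatorname{div}_{Y'}V=K$. The field $V$ vanishes unless $|e\cdot Y|\le2\ell$, and $|V|+|\nabla_YV|\lesssim\langle Y\rangle^{2-m}$. Differentiating the identity $V(OY,Oe)=OV(Y,e)$ in $O\in O(m)$ gives $|\nabla_eV|\lesssim\langle Y\rangle^{3-m}$.

Let $\chi$ be a fixed cutoff, equal to one near $0$ and supported in $[0,r_0)$. For each $y$, the field
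$$T_y(p)=-a^{1-m}\chi(|y-p|)\,V(z_y(p)/a,\mathbf n(p))$$
is tangent to $\partial E$. By equivariance, $V$ commutes with parallel transport. The chain rule and (3.4) therefore give
$$\operatorname{div}_{\partial E}T_y=a^{-m}\chi K(z_y/a,\mathbf n)+S_0(p,\mathbf n;y)+S_1(p,\mathbf n;y):\mathrm{II}.$$
The kernels $S_0,S_1$ do not depend on $E$ and vanish unless $|e\cdot Y|\le2\ell$. Since $a|Y|\le C$,
$$|S_0|+|S_1|\le Ca^{1-m}\big(|V|+a|Y|^2|\nabla_YV|+|\nabla_eV|\big)\lesssim a^{1-m}\langle Y\rangle^{3-m}.$$
As $2m-6\ge m-1$, it follows that
$$\int|S_i|^2\,d\nu(y)\lesssim a^{2-m}\int_{Y'\in\mathbb R^{m-1},\,|Y'|\le C/a}\langle Y'\rangle^{6-2m}\,dY'\lesssim\varepsilon^{2-m}.$$
Lemma 3.1 gives $\int S_i\,d(\nu_n-\nu)(y)=\tilde O(\varepsilon\lambda)$, uniformly in $(p,e)$. Integrate the divergence identity over $\partial E$, where its left side integrates to zero, and then against $\nu_n-\nu$. ∎

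In lower dimensions the last integral is too large, and we compare $E$ with a smooth reference set $R$ instead. Let $s$ be the signed distance to $\Gamma=\partial R$, positive in $R$. A family of sets $R$ is *uniformly regular* if, for a fixed $r>0$, each $\{|s|<2r\}$ is a tubular neighborhood on which all derivatives of $s$ have bounds independent of $R$ and $n$.

Fix a smooth even function $\psi\ge0$, supported in $[-r,r]$, with $\psi(0)=1$ and $\psi(s)\le1-cs^2$ for $|s|\le\operatorname{diam}\mathcal M$. Put
$$\Xi_R=\psi(s)\nabla s,\qquad\mathcal E(E|R)=\int_{\partial E}(1-\Xi_R\cdot\mathbf n)\ge c\int_{\partial E}\big(|\mathbf n-\Xi_R|^2+s^2\big).\tag{3.13}$$
The next lemma is proved in the Appendix.

**Lemma 3.7.** *Let $m\le4$ and fix $c_0\in(0,1/2)$. There is a deterministic, uniformly regular family $\mathcal R$ of at most $e^{\ell^C}$ sets such that every $E$ with $\mathrm{Bal}(E)\ge c_0$ satisfies $\mathcal E(E|R)\le C(F(E)+1/n)$ for some $R\in\mathcal R$.*

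**Proposition 3.8.** *Let $m\le4$. For all $R\in\mathcal R$ and all $E$ of finite perimeter,*
$$|\mathcal N_K(E)|\lesssim\sqrt\kappa\int_{\partial E}|\mathbf n-\Xi_R|+\kappa\,\mathcal P(E).$$

*Proof.* Set $L_y(p)=\psi(s)a^{-m}K(z_y(p)/a,\nabla s)$ for $y\in U_p$, and $L_y(p)=0$ otherwise. Inside the tube, $1-\psi\le|\mathbf n-\Xi_R|$ and $|\mathbf n-\nabla s|\le2|\mathbf n-\Xi_R|$. Outside it, $|\mathbf n-\Xi_R|=1$. So (3.8) gives
$$\xi_K(p,\mathbf n)=\int L_y\nabla s\cdot\mathbf n\,d(\nu_n-\nu)(y)+\tilde O(\lambda|\mathbf n-\Xi_R|).\tag{3.14}$$

Let $\rho_0$ be a small constant. Take $\rho=\rho_0$ if $m\ge3$, and $\rho=\min\{\rho_0,\varepsilon\lambda^{-2/3}\}$ if $m=2$. In both cases $\rho\gg\ell a$.

For $y$ with $L_y\ne0$, use tubular coordinates $(\theta,s)$, where $\theta\in\mathbb R^{m-1}$ are normal coordinates on $\Gamma$ centered at the point nearest to $y$. Write the volume element as $j\,d\theta\,ds$. With a cutoff $\chi$ equal to one on $[0,1/2]$ and supported in $[0,1)$, put
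$$V_y=\chi(|\theta|/\rho)\,\theta\int_0^1(jL_y)(\tau\theta,s)\,\tau^{m-2}\,d\tau,\qquad Z_y=j^{-1}\big[(\operatorname{div}_\theta V_y)\nabla s-\partial_sV_y\big].$$
The field $Z_y$ is divergence-free and compactly supported in the chart, so it has no flux through $\partial E$. Moreover,
$$L_y\nabla s=Z_y+S_y\nabla s+T_y,\qquad S_y=L_y-j^{-1}\operatorname{div}_\theta V_y,\qquad T_y=j^{-1}\partial_sV_y\perp\nabla s.$$
Both $S_y$ and $T_y$ are supported where $|\theta|\le\rho$ and $|s-s(y)|\lesssim a$. Only the derivative of the cutoff contributes to $S_y$. Thus
$$|S_y|\lesssim a^{-1}\rho^{1-m},\qquad|T_y|\lesssim a^{-m}\langle\theta/a\rangle^{2-m}.$$

Fix $p$ and integrate in $y$. We get $\|S\|_2^2\lesssim\varepsilon^{-1}\rho^{1-m}$. We also get $\|T\|_2^2\lesssim\varepsilon^{-m}$ if $m\ge3$, and $\|T\|_2^2\lesssim\varepsilon^{-3}\rho$ if $m=2$. Lemma 3.1, the choice of $\rho$ and (3.1) give, uniformly in $p$, $K$ and $R$,
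$$\Big|\int S_y\,d(\nu_n-\nu)\Big|\lesssim\lambda(\varepsilon/\rho)^{(m-1)/2}\lesssim\kappa,\qquad\Big|\int T_y\,d(\nu_n-\nu)\Big|\lesssim\sqrt\kappa.$$
Integrate (3.14) over $\partial E$ and use $T_y\cdot\mathbf n=T_y\cdot(\mathbf n-\Xi_R)$. ∎

## 4. Proofs of the Main Results

### 4.1. Upper Bound

As in [11], fix a Cheeger set $E^*$ and consider
$$g(x,y)=\varepsilon^{-m-1}\mathbf 1_{|x-y|\le\varepsilon}|\mathbf 1_{E^*}(x)-\mathbf 1_{E^*}(y)|.$$
By (2.1), its marginal $g_1$ satisfies $\|g_1\|_\infty+\|g_1\|_2^2\le C/\varepsilon$. Also $\|g\|_\infty+\|g\|_2^2\le C\varepsilon^{-m-1}$ and $\|g\|_{\infty,2}^2\le C\varepsilon^{-m-2}$. Expanding $\nu_n=\nu+(\nu_n-\nu)$ and using (3.2) and (3.3), we obtain
$$\mathrm{GTV}(\mathbf 1_{E^*})\le\sigma\mathcal P(E^*)+C\varepsilon^2+\tilde O((n\varepsilon)^{-1/2}).$$
Since $\nu_n(E^*)=\nu(E^*)+\tilde O(n^{-1/2})$, (3.1) yields
$$\mathcal C_{n,\varepsilon}\le\sigma\mathcal C_{\mathcal M}+\tilde O(\kappa)\le C.\tag{4.1}$$

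### 4.2. Lower Bound

Let $u=\mathbf 1_{A_n^*}$ be a minimizer. After taking a complement, $v=\nu_n(A_n^*)\le1/2$. With $f$ as in Section 3.3, put
$$A_t=\{f>t\},\quad v_t=\nu(A_t),\quad\Omega=\{p:u\text{ is nonconstant on }U_p\cap\mathcal M_n\},\quad\Omega'=\{f\in J\}.$$
Outside $\Omega$, both $\nabla f$ and the difference between $f$ and the local value of $u$ are negligible. In particular $\Omega'\subset\Omega$. By Sard's theorem, almost every $A_t$ has smooth boundary, with $\mathbf n=e$.

**Step 1: the interface is thin.** Partition $\mathcal M$ into the Voronoi cells of a maximal $\varepsilon/10$-separated set. Each cell contains between $ck$ and $Ck$ sample points. Points in equal or touching cells are adjacent.

The function $A\mapsto\mathrm{GTV}(\mathbf 1_A)-\mathcal C_{n,\varepsilon}\mathrm{Bal}_n(A)$ is nonnegative on all subsets and vanishes at $A_n^*$. Suppose a vertex has $N_+$ neighbors with its own label and $N_-$ with the other. Flipping its label shows that
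$$\frac{2(N_+-N_-)}{nk\varepsilon}\ge-\frac{\mathcal C_{n,\varepsilon}}n.$$
By (4.1), $N_+\ge ck$.

Let $p\in\Omega$. Within distance $C\ell a$ of $p$ there is then a cell with at least $ck$ ones, and a cell with at least $ck$ zeros. Every cell has at least $ck$ points of some label. Following a chain of touching cells from the first to the second, we find at least $ck^2$ cut edges within distance $C\ell a$ of $p$. Integrating over $p$ gives
$$\nu(\Omega)\lesssim\varepsilon\,\mathrm{GTV}(u)\lesssim\varepsilon v,\qquad\int|\nabla f|\,d\nu\lesssim v,\tag{4.2}$$
where the second bound uses (3.7).

**Step 2: volumes.** Since $\bar g_y:=\int g_y\,d\nu=1+\tilde O(\varepsilon^2)$, we have $\int fQ\,d\nu=v(1+\tilde O(\varepsilon^2))$. Together with $Q=1+\tilde O(\delta)$ and (4.2), this gives
$$v_t=v(1+\tilde O(\delta))\qquad(t\in J).\tag{4.3}$$
By (4.2) and the coarea formula, some $t\in J$ has $\mathcal P(A_t)\lesssim v$. The isoperimetric inequality $\mathcal P\ge c\,\mathrm{Bal}^{(m-1)/m}$ then gives $v\ge\ell^{-C}$.

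The average of $v_t$ is more accurate than (4.3). Let $V_y=\nabla\Delta^{-1}(g_y-\bar g_y)$. The gradient of the Green function is bounded by $C|p-y|^{1-m}$ [3, Theorem 4.13], so $|V_y(p)|\le C(a+|p-y|)^{1-m}$. By Lemma 3.1, $\bar V=\int V_y\,d(\nu_n-\nu)(y)$ satisfies $\|\bar V\|_\infty\lesssim\varepsilon\lambda$.

Now $Q-1=\operatorname{div}\bar V+\tilde O(\varepsilon^2)$. Integration by parts and (4.2) give $\int f(Q-1)\,d\nu=\tilde O(\delta^2)$. Hence
$$\int_J(v_t-v)\,dt=\tilde O(\delta^2).\tag{4.4}$$

**Step 3: the energy inequality.** Let $B=\delta+(a^{-1}\int_{\Omega'}D\,d\nu)^{1/2}$. By (4.2), $D\lesssim1$ and Cauchy–Schwarz,
$$a^{-1}\int_{\Omega'}\beta\,d\nu\lesssim B\lesssim1.\tag{4.5}$$
Integrate (3.10) over $\Omega'$ and apply Lemma 3.2(3) and the coarea formula. Absorbing the error $\tilde O(\delta B)$ by Young's inequality, we get
$$\mathrm{GTV}(u)\ge\int_J\big(\sigma\mathcal P(A_t)+\mathcal N_{K_t}(A_t)\big)\,dt+\tfrac14B^2-\tilde O(\delta^2).\tag{4.6}$$
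By (3.8), (4.1) and $v\ge\ell^{-C}$, this implies $\int_J\mathcal P(A_t)\,dt\le Cv$. The isoperimetric inequality now gives $v\ge c_0$ for a constant $c_0>0$.

On $\partial A_t$ we have $|\mathrm{II}|\,|\nabla f|=\big|\nabla^2f|_{e^\perp}\big|$. So (3.9) and (4.5) give
$$\int_J\int_{\partial A_t}|\mathrm{II}|\,dt\lesssim B/\varepsilon.\tag{4.7}$$

**Step 4: restoring the volume.** Apply Lemma 3.5 to one level set of perimeter at most $C$. By (4.2), the resulting field $V$ satisfies $\int_{A_t}\operatorname{div}V=\alpha+\tilde O(\varepsilon)$ for all $t\in J$, with $\alpha\ge1$ independent of $t$. By (3.12) and (4.3), there are times
$$\tau_t=(v-v_t)/\alpha+\tilde O(\delta^2)$$
such that $\hat A_t=\Psi_{\tau_t}A_t$ has volume $v$. We have $|\tau_t|\lesssim\delta$, and $|\int_J\tau_t\,dt|\lesssim\delta^2$ by (4.4). We claim that
$$\int_J\mathcal P(\hat A_t)\,dt\le\int_J\mathcal P(A_t)\,dt+\tilde O(\delta B).\tag{4.8}$$

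Put $\Upsilon(p,W)=\operatorname{div}V-W\cdot\nabla_WV$ and $r_t=\int_{\partial A_t}\Upsilon(p,e)$. By (3.12), it suffices to find a number $\bar r$ with $\int_J|r_t-\bar r|\,dt\lesssim B$. Indeed, then $|\bar r|\lesssim1$ and
$$\int_J\tau_tr_t\,dt=\int_J\tau_t(r_t-\bar r)\,dt+\bar r\int_J\tau_t\,dt=\tilde O(\delta B).$$

Let $W=a\nabla b=a\nabla f/\varphi(b)$. Put $Z=\chi(|W|)\Upsilon(p,W)W$, where $\chi$ is smooth, supported in $[1/2,2]$, and $\chi(1)=1$. By (3.9), $\varphi(b)\,\big||W|-1\big|\lesssim\beta$ on $\Omega'$. Therefore
$$a|\nabla f|\,|Z\cdot e-\Upsilon(p,e)|\le C\varphi(b)|W|\min\{1,\big||W|-1\big|\}\lesssim\beta.$$
So $\tilde r_t=\int_{\partial A_t}Z\cdot e=-\int_{A_t}\operatorname{div}Z$ satisfies $\int_J|r_t-\tilde r_t|\,dt\lesssim B$.

On $\Omega'\cap\{|W|\le2\}$, (3.9) also gives
$$a\varphi(b)\nabla W=a^2\nabla^2f+b\varphi(b)\,W\otimes W=b\varphi(b)(|W|^2-1)\,e\otimes e+\tilde O(\beta)=\tilde O(\beta).$$
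As $\beta\ge\varepsilon$, it follows that $\varphi(b)|\operatorname{div}Z|\lesssim\beta/a$ on $\Omega'$. Take $\bar r=-\int_{A_{1/2}}\operatorname{div}Z$. By Fubini's theorem, $\min\{f,1-f\}\le C\varphi(b)$ and (4.5),
$$\int_J|\tilde r_t-\bar r|\,dt\le\int_{\Omega'}\min\{f,1-f\}\,|\operatorname{div}Z|\,d\nu\lesssim B.$$
This proves (4.8).

**Step 5: absorbing the noise.** Let $\bar F=\int_JF(\hat A_t)\,dt\ge0$ and $\mathcal N=\int_J|\mathcal N_{K_t}(A_t)|\,dt$. Since $\mathrm{Bal}(\hat A_t)=v$, (4.6) and (4.8) give
$$(\mathcal C_{n,\varepsilon}-\sigma\mathcal C_{\mathcal M})\,v\ge\sigma\bar F+\tfrac18B^2-\mathcal N-\tilde O(\delta^2).$$

If $m\ge5$, Proposition 3.6 and (4.7) give $\mathcal N\lesssim\lambda B$.

If $m\le4$, choose $R_t\in\mathcal R$ for $\hat A_t$ by Lemma 3.7. The fields $\Xi_R$ are uniformly Lipschitz, and $\Psi_{\tau_t}$ moves points and normals by $\tilde O(\delta)$. By (3.13),
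$$\int_{\partial A_t}|\mathbf n-\Xi_{R_t}|\lesssim\sqrt{\mathcal P(A_t)\big(F(\hat A_t)+1/n\big)}+\delta\,\mathcal P(A_t).$$
Proposition 3.8 and Cauchy–Schwarz then give $\mathcal N\lesssim\sqrt{\kappa\bar F}+\kappa$.

In both cases Young's inequality yields
$$(\mathcal C_{n,\varepsilon}-\sigma\mathcal C_{\mathcal M})\,v\ge\tfrac\sigma2\bar F-\tilde O(\kappa).\tag{4.9}$$
Since $\bar F\ge0$ and $v\ge c_0$, this and (4.1) prove Theorem 2.1. ∎

### 4.3. Proof of Theorem 2.5

By (4.1) and (4.9), $\bar F\lesssim\kappa$. Choose $t\in J$ with $F(\hat A_t)\lesssim\kappa$ and put $\hat A=\hat A_t$. Then $\mathcal P(A_t)\le C$, so $\nu(\hat A\triangle A_t)\lesssim\delta$ by (3.12). Outside $\Omega$ we have $u\circ T=\mathbf 1_{A_t}$. Part (1) follows from (4.2).

For part (2), the set $\Theta$ is compact, by the isoperimetric inequality and BV compactness. Its points are isolated by Assumption 2.4(1), so it is finite. Let $\eta=F(\hat A)$, which is small. By compactness $v$ is close to some $\vartheta\in\Theta$, and Assumption 2.4(1) gives $|v-\vartheta|\le C\sqrt\eta$.

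Lemma 3.5 provides a flow and a time $\tau_0$ with $|\tau_0|\le C\sqrt\eta$ and $\nu(\Psi_{\tau_0}\hat A)=\vartheta$. For $|\tau|\le|\tau_0|$, the volume of $\Psi_\tau\hat A$ is monotone, stays near $\vartheta$, and equals $\vartheta$ at an endpoint. So it does not cross $1/2$, and $\mathrm{Bal}$ is an affine function of the volume on this range. The first-order terms in (3.12) therefore cancel in the sum
$$F(\Psi_{\tau_0}\hat A)+F(\Psi_{-\tau_0}\hat A)\le2\eta+C\tau_0^2\le C\eta.$$
Both terms are nonnegative, so $F(\Psi_{\tau_0}\hat A)\le C\eta$. Assumption 2.4(2) and (3.12) give a Cheeger set $E^*$ with $\nu(\hat A\triangle E^*)\le C\sqrt\eta$. ∎

### 4.4. Proof of Theorem 2.2

No logarithmic factors are suppressed in this subsection. By the spherical isoperimetric inequality, a hemisphere $E^*$ is a Cheeger set, and $\mathcal C_{\mathcal M}=2\mathcal P(E^*)$.

The norm bounds of Section 4.1 give $\mathbb E\,\mathrm{GTV}(\mathbf 1_{E^*})^2\le C$. Also $\mathrm{Bal}_n(E^*)\ge1/4$ except with probability $2e^{-cn}$, and always $\mathcal C_{n,\varepsilon}\le2n^2$. Hence $\mathbb E\,\mathcal C_{n,\varepsilon}^2\le C$. For any random $A\subset\mathcal M_n$, the inequality $\mathcal C_{n,\varepsilon}\mathrm{Bal}_n(A)\le\mathrm{GTV}(\mathbf 1_A)$ now gives
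$$\mathbb E\,\mathcal C_{n,\varepsilon}\le2\,\mathbb E\,\mathrm{GTV}(\mathbf 1_A)+C\|\nu_n(A)-\tfrac12\|_{L^2(\mathbb P)}.\tag{4.10}$$

On the sphere of radius one, a random equator separates two points at distance $r$ with probability $r/\pi$. In terms of the chord $s=2\sin(r/2)$,
$$r\sin^{m-1}r\,dr=s^m\Big(1-\frac{3m-7}{24}s^2+O(s^4)\Big)ds.$$
Integrating and rescaling, we find
$$\widetilde{\mathrm{TV}}_\varepsilon(\mathbf 1_{E^*})=\sigma\mathcal P(E^*)-c_m(3m-7)\varepsilon^2+O(\varepsilon^4),\qquad c_m>0.\tag{4.11}$$

**The case $m\ge3$.** Taking $A=E^*\cap\mathcal M_n$ in (4.10) gives
$$\mathbb E\,\mathcal C_{n,\varepsilon}\le\sigma\mathcal C_{\mathcal M}-c\varepsilon^2+C\lambda\varepsilon^{3/2}.\tag{4.12}$$

For a second competitor, let $Z_i$ be the number of neighbors of $x_i$ outside $E^*$ minus the number inside. Let $S$ consist of the $x_i\in E^*$ within distance $\lambda\varepsilon$ of the equator that have $Z_i>0$. Removing $S$ from $E^*\cap\mathcal M_n$ lowers the number of cut edges by $\sum_{x_i\in S}Z_i$ plus twice the number of edges inside $S$.

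Given $x_i$ in this strip, $Z_i$ is a sum of independent $\{0,\pm1\}$-valued variables. Its mean is $O(k\lambda)=O(\sqrt k)$ and its variance is comparable to $k$. The Berry–Esseen theorem gives $\mathbb E[(Z_i)_+\mid x_i]\ge c\sqrt k$. The expected decrease of $\mathrm{GTV}$ is thus at least
$$\frac{c\,n\lambda\varepsilon\sqrt k}{nk\varepsilon}=c\lambda^2.$$
Since $\|\nu_n(S)\|_{L^2}+n^{-1/2}\le C\lambda\varepsilon$, (4.10) gives
$$\mathbb E\,\mathcal C_{n,\varepsilon}\le\sigma\mathcal C_{\mathcal M}-c\lambda^2+C\lambda\varepsilon.$$
Use this bound when $\varepsilon/\lambda$ is below a small constant, and (4.12) otherwise.

**The case $m=2$.** Let $b=L\varepsilon k^{1/3}$, where $L$ is a large constant. If the constant $c$ in the theorem is small in terms of $L$, then $b\le1$.

Use longitude $\theta$ and height $z$, in which the area element is constant and $E^*=\{z>0\}$. Fix $\psi\in C_c^\infty(0,1)$ with mean zero and equal to $4$ on an interval. For $0\le j<1/b$, the $j$th *modification* replaces the equator over $2jb<\theta<(2j+1)b$ by the curve $z=\varepsilon\psi(\theta/b-2j)$. It preserves area. Let $Z_j$ be the resulting change of $\mathrm{GTV}$.

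No edge joins two modified regions, so these changes add. Performing all modifications increases the perimeter by at most $C\varepsilon^2/b^2$. By (2.1) and (4.11),
$$\sum_j\mathbb EZ_j\le C\varepsilon^2/b^2.$$

Each $Z_j$ is, up to the factor $(n-1)/n$, a $U$-statistic. Its kernel has squared $L^2$ norm at most $Cb\varepsilon^{-3}$. The marginal of the kernel is bounded by $C/\varepsilon$ and supported on a set of area $Cb\varepsilon$. The marginal is at most $-c/\varepsilon$ on a set of area $cb\varepsilon$, namely near the equator beneath the plateau of $\psi$.

The linear part of the Hoeffding decomposition therefore has variance comparable to $b/(n\varepsilon)$. Since $nb\varepsilon\ge1$, its fourth moment is at most $C(b/(n\varepsilon))^2$. The degenerate part has variance at most $Cb/(n\varepsilon k)$. By Hölder's inequality,
$$\mathbb E|Z_j-\mathbb EZ_j|\ge c\sqrt{b/(n\varepsilon)}.$$

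Let $A$ be obtained by performing exactly those modifications with $Z_j<0$. We have
$$\mathbb E\min\{Z_j,0\}\le\tfrac12\mathbb EZ_j-\tfrac14\mathbb E|Z_j-\mathbb EZ_j|.$$
The change in $\nu_n$ caused by one fixed modification has $L^2$ norm at most $C\sqrt{b\varepsilon/n}$. So the last term of (4.10) is at most $C\sqrt\varepsilon\,(n\varepsilon b)^{-1/2}$. Consequently
$$\mathbb E\,\mathcal C_{n,\varepsilon}-\sigma\mathcal C_{\mathcal M}\le C\frac{\varepsilon^2}{b^2}-\frac c{\sqrt{n\varepsilon b}}=(CL^{-2}-cL^{-1/2})\,k^{-2/3}.$$
Choose $L$ large and note that $\varepsilon^2\le k^{-2/3}$. ∎

## Appendix A

*Proof of Lemma 3.7.* Let $\mathcal A=\{E:\mathrm{Bal}(E)\ge c_0,\ \mathcal P(E)\le C_0\}$, with $C_0\ge\mathcal C_{\mathcal M}$ large enough that $\mathcal A\ne\emptyset$. If $\mathcal P(E)>C_0$, then $\mathcal E(E|R)\le2\mathcal P(E)\le4F(E)$ for any $R$. So we may assume $E\in\mathcal A$. Put $\|w\|_*=\|e^\Delta w\|_{L^2}$, where $e^\Delta$ is the heat semigroup at time one.

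**Step 1: reference sets.** For $E'\in\mathcal A$, let $R=R(E')$ minimize
$$\mathcal P(R)+\|\mathbf 1_R-\mathbf 1_{E'}\|_*^2\qquad\text{subject to }\nu(R)=\nu(E').$$
A minimizer exists by BV compactness. It belongs to $\mathcal A$, and
$$\|\mathbf 1_R-\mathbf 1_{E'}\|_*^2\le\mathcal P(E')-\mathcal P(R)\le F(E').\tag{A.1}$$

There is a uniform $\Lambda$ such that $\mathcal P(R)\le\mathcal P(S)+\Lambda\nu(R\triangle S)$ for all $S$. To see this, assume $\mathcal P(S)\le C_0$. If $\nu(R\triangle S)$ is small, restore the volume of $S$ with the field that Lemma 3.5 provides for $R$, and use (3.12) and minimality. Otherwise the inequality holds for $\Lambda$ large.

In dimensions at most seven, the compactness and regularity theorems for such $\Lambda$-minimizers represent them, in balls of a uniform radius, as subgraphs with uniform $C^{1,\alpha}$ bounds. See [17, Part III], and [18, 6] for the Riemannian setting.

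By the Euler–Lagrange equation, the mean curvature of $\partial R$ is a constant minus $2e^{2\Delta}(\mathbf 1_R-\mathbf 1_{E'})$. By (A.1), the latter function has $C^j$ norm at most $C_j\sqrt{F(E')}$. The mean curvature is bounded by $\Lambda$, so the constant is bounded too. Schauder estimates show that the sets $R(E')$ are uniformly regular. Since $\operatorname{div}\Xi_R$ is uniformly Lipschitz and equals minus the mean curvature on $\partial R$,
$$\operatorname{div}\Xi_R=c_R+O\big(\sqrt{F(E')}+|s|\big),\qquad|c_R|\le C.\tag{A.2}$$

**Step 2: a net.** Choose a $1/n$-net in $\mathcal A$ for the distance
$$\|\mathbf 1_E-\mathbf 1_{E'}\|_*+|\nu(E)-\nu(E')|+|\mathcal P(E)-\mathcal P(E')|.$$
Laplace eigenvalues above $2\ell$ contribute at most $n^{-2}$ to the first term. By Weyl's law there are at most $C\ell^{m/2}$ others. So the net can be taken of size at most $e^{\ell^C}$. Let $\mathcal R$ consist of the sets $R(E')$ for $E'$ in the net.

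Given $E$, take a net point $E'$ within $1/n$. Put $R=R(E')$, $w=\mathbf 1_E-\mathbf 1_R$ and $\eta=F(E)+1/n$. By (A.1),
$$\mathcal P(E)-\mathcal P(R)\le C\eta,\qquad\Big|\int w\Big|\le\eta,\qquad\|w\|_*^2\le C\eta.$$
Let $W=\int|s||w|\,d\nu$. Since $\nu(|s|<\tau)\le C\tau$, we have $\|w\|_1^2\le CW$. The divergence theorem and (A.2) give
$$\mathcal E(E|R)=\mathcal P(E)-\mathcal P(R)+\int w\operatorname{div}\Xi_R\,d\nu\le C(\eta+W).\tag{A.3}$$

**Step 3: removing $W$.** Suppose the lemma fails. Then there is a sequence of such configurations with $\mathcal E/\eta\to\infty$; we omit the index. As $\mathcal E\le2C_0$, we have $\eta\to0$. By (A.3), $0<\mathcal E\le CW$ and $\eta=o(W)$. Since $w$ is bounded in BV and $\|w\|_*\to0$, also $W\to0$. Along a subsequence the hypersurfaces $\Gamma=\partial R$ converge smoothly, and we identify them with their limit.

In tubular coordinates $(\theta,s)\in\Gamma\times(-r,r)$, define
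$$H_0(\theta)=\int_{-r}^rw\,ds,\qquad H_1(\theta)=\int_{-r}^r|s||w|\,ds=-\int_{-r}^rsw\,ds.$$
The tangential derivative of $w$ is that of $\mathbf 1_E$, and the tangential part of $\mathbf n$ is at most $|\mathbf n-\Xi_R|$. So (3.13) and Cauchy–Schwarz give
$$\|H_0\|_{BV(\Gamma)}\le C\sqrt W,\qquad\|H_1\|_{BV(\Gamma)}\le CW.$$
Along a further subsequence, $H_0/\sqrt W$ and $H_1/W$ converge in $L^1(\Gamma)$.

For every Laplace eigenfunction $g$ on $\mathcal M$,
$$\int_\Gamma gH_0=\int_{\mathcal M}gw\,d\nu+O(W)=O(\|w\|_*+W)=o(\sqrt W).$$
Eigenfunctions span a dense subspace of $C(\mathcal M)$. Hence $H_0/\sqrt W\to0$.

Where $\mathbf n\cdot\nabla s<0$, the integrand of $\mathcal E$ is at least one. So the negative part of $\partial_s\mathbf 1_E$ in the tube has mass at most $C\mathcal E\to0$. By slicing, outside a set of $\theta$ of measure $o(1)$, the function $\mathbf 1_E(\theta,\cdot)$ is nondecreasing. For these $\theta$ we have $H_1=H_0^2/2$. Thus $H_1/W\to0$ in measure, and therefore in $L^1$.

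Finally, let $\chi$ be a smooth cutoff that vanishes for $|s|\le r/2$ and equals one for $|s|\ge r$. By (3.13), $\|\chi w\|_{BV(\mathcal M)}\le C(\mathcal E+W)\le CW$. The Sobolev inequality gives
$$\nu\big((E\triangle R)\cap\{|s|\ge r\}\big)\le CW^{m/(m-1)}.$$
Altogether $W\le C\|H_1\|_1+CW^{m/(m-1)}=o(W)$, a contradiction. ∎
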